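\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

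\title[Interpolation for nonlinear Schr\"odinger equations]{Radchenko--Viazovska interpolation for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Radchenko--Viazovska theorem for the nonlinear Schr\"odinger equation on the line, at exactly the critical nodes $\pm\sqrt{4\pi Tn}$, $n\ge1$. A small solution is determined by its values on these nodes at times $0$ and $T$, together with two further values. These data can be prescribed freely, so none of them can be omitted.

For real coupling constants we also treat large solutions. On any bounded set of solutions, finitely many additional values give uniqueness and Lipschitz stability. Without any bound, every solution is singled out after adding a suitable, arbitrarily sparse, sequence of nodes. Finally, for defocusing equations which are at least mass-critical, we obtain uniqueness from zeros at the critical density in every dimension and for solutions of any size.
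\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a function on the real line. Two sets $A,B\subset\R$ form a \emph{Fourier uniqueness pair} if $f$ can be identified from $f|_A$ and $\widehat f|_B$. Radchenko and Viazovska \cite{RV} found that both sets can be discrete. With the kernel $e^{-2\pi ix\xi}$, a Schwartz function is determined, up to a two-dimensional space, by the values $f(\pm\sqrt n)$ and $\widehat f(\pm\sqrt n)$, $n\ge1$, and these values satisfy no relations. Ramos and Sousa \cite{RS} then treated some powers of integers by analytic methods. Kulikov, Nazarov and Sodin \cite{KNS} located the threshold for general sequences: in particular, the nodes $\pm c\sqrt n$ give uniqueness if $c<1$ and do not if $c>1$. The Radchenko--Viazovska nodes are thus exactly critical. See \cite{Lysen,Szehr} for other criteria at or near the threshold, and \cite{Stoller} for the spheres $\sqrt n\,\mathbb S^{d-1}$.

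The free Schr\"odinger propagator is a Fourier transform up to a dilation and two unimodular factors. The theorem of \cite{RV} therefore describes a free wave through its values at $\pm\sqrt{4\pi Tn}$ at the times $0$ and $T$. Kehle and Ramos \cite{KR} began the search for statements of this kind for
\begin{equation}\label{eq:nls}
\begin{cases}
i\partial_tu=-\partial_x^2u-\lambda|u|^{2k}u&\text{in }\R\times[0,T],\\
u(x,0)=u_0(x)&\text{on }\R,
\end{cases}
\end{equation}
where $k\ge1$ is an integer and $\lambda\in\C$. Here no integral transform links the two times. The purpose of this paper is to show that the interpolation theorem nevertheless survives, with the same nodes.

Let us recall what is known. Kenig, Ponce and Vega \cite{KPV03} proved that two solutions which agree outside a suitable cone at two times are equal. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} showed that Gaussian decay of the difference beyond Hardy's threshold is enough. The first discrete result is that of \cite{KR}: a solution of the cubic equation with finite variance at times $0$ and $T$, which vanishes at these times on $\pm c\log(1+n)^\alpha$ with $\alpha<1$, is zero. A version with spheres holds in higher dimensions. Very recently, Jensen, Pilod and Ramos \cite{JPR} reached, for real $\lambda$, the zero sets $\pm n^\alpha$ and $\pm n^\beta$ with
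\[
\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\beta}<1 .
\]
In the symmetric case this means $\alpha<1/3$.

Both \cite{KR} and \cite{JPR} convert a large surplus of zeros into rapid decay. The two results just quoted compare a solution with the zero solution, and they do not address stability, reconstruction, or which values can occur. At the critical nodes there is no surplus, and a different mechanism is needed.

\section{Main results}

Fix $T>0$ and put
\[
x_n=\operatorname{sgn}(n)\sqrt{4\pi T|n|},\qquad \Lambda=\{x_n:n\in\Z\}.
\]
Fix also any point $x_*\in\R\setminus\Lambda$. We work in $\cH^1=H^1(\R)\cap L^2(x^2dx)$, and a \emph{solution} of \eqref{eq:nls} always belongs to $C([0,T];\cH^1)$. For the cubic equation this is the class considered in \cite{KR}, by \cite[Lemma 4.1]{KR}, and in \cite{JPR}. The \emph{samples} of $u$ are
\[
\bS(u)=\Big(\big(u(x_n,0)\big)_{n\ne0},\ \big(u(x_n,T)\big)_{n\neq0},\ u(0,0),\ u(x_*,0)\Big).
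\]
We measure them in the Hilbert space
\[
Y=h^2\times h^2\times\C^2,\qquad\text{where}\quad \|y\|_{h^m}^2=\sum_{n\ne0}|x_n|^{2m-1}|y_n|^2 .
\]
The $Y$-norm of a sequence outside $Y$ is understood to be $+\infty$. We shall see that $\bS(u)\in Y$ whenever $u_0\in H^2\cap L^2(x^4dx)$.

\subsection{Main result for small solutions in \texorpdfstring{$d=1$}{d=1}}

\begin{theorem}\label{thm:small}
Let $k\ge1$ and $\lambda\in\C$. There are $\eps,\eps',C>0$ such that \eqref{eq:nls} has a solution for all $\|u_0\|_{\cH^1}\le\eps$, and the following holds.
\begin{enumerate}
\item[(i)] Any two solutions with $\|u_0\|_{\cH^1},\|v_0\|_{\cH^1}\le\eps$ satisfy
\begin{equation}\label{eq:stability}
\sup_{0\le t\le T}\|u(t)-v(t)\|_{\cH^1}\le C\,\|\bS(u)-\bS(v)\|_Y .
\end{equation}
In particular, they coincide if they have the same samples.
\item[(ii)] For every $y\in Y$ with $\|y\|_Y<\eps'$ there is exactly one solution with $\|u_0\|_{\cH^1}\le\eps$ and $\bS(u)=y$. It depends real-analytically on $y$.
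\end{enumerate}
\end{theorem}

The solution in (ii) is obtained by iterating the Radchenko--Viazovska formula; see \eqref{eq:iteration}.

\begin{remark}
The set of samples is minimal. By (ii), if any single entry of $\bS(u)$ is discarded, then there are arbitrarily small nonzero solutions for which all the remaining entries vanish.
\end{remark}

\begin{remark}\label{rem:soliton}
Smallness cannot simply be dropped from (i). Let $k=1$, $\lambda>0$ and $x'\notin\Lambda\cup\{x_*\}$. As $\mu\to\infty$, the samples of the soliton $\sqrt{2/\lambda}\,\mu e^{i\mu^2t}\operatorname{sech}(\mu(x-x'))$ tend to zero in $Y$, while its mass tends to infinity. By (ii), a tall soliton has the same samples as a small solution.
\end{remark}

The obstacle to a perturbative proof is that the linear formula is not stable in the natural norms: its basis functions do not form a Riesz basis in $\cH^1$ \cite{BBRSS}. We show that it loses at most one derivative and one power of $x$. On the other hand, the Duhamel term of \eqref{eq:nls} gains one derivative and one power of $x$. The two effects cancel, with nothing to spare.

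\subsection{Main results for large solutions in \texorpdfstring{$d=1$}{d=1}}

For real $\lambda$, the failure seen in Remark \ref{rem:soliton} is only finite-dimensional.

\begin{theorem}\label{thm:large}
Let $k\ge1$ and $\lambda\in\R$.
\begin{enumerate}
\item[(i)] For every $M>0$ there are a finite set $\Xi\subset\R$ and $C>0$ such that any two solutions bounded by $M$ in $C([0,T];\cH^1)$ satisfy
\[
\sup_{0\le t\le T}\|u(t)-v(t)\|_{\cH^1}\le C\Big(\|\bS(u)-\bS(v)\|_Y+\sum_{x\in\Xi}|u_0(x)-v_0(x)|\Big).
\]
\item[(ii)] Let $k=1$ or $\lambda\le0$, so that all solutions are global. There is an open dense set $\mathcal O\subset\cH^1$, whose complement meets each real line through the origin in a discrete set, with the following property. Every $w_0\in\mathcal O$, with solution $w$, has a neighbourhood $\mathcal U$ in $\cH^1$ such that \eqref{eq:stability} holds, for some $C$, for all $u_0,v_0\in\mathcal U$. Moreover, every $y$ with $\|y-\bS(w)\|_Y$ small enough equals $\bS(u)$ for exactly one $u_0\in\mathcal U$.
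\end{enumerate}
\end{theorem}

The next statement requires no bound on the solutions.

\begin{theorem}\label{thm:sparse}
Let $k\ge1$ and $\lambda\in\R$. Let $v$ be a solution of \eqref{eq:nls}, and let $(R_j)_{j\ge1}$ be any sequence of positive numbers. There are points $e_j\in\R$ with $|e_j|\ge R_j$ such that $u=v$ is the only solution satisfying
\[
u(x,0)=v(x,0),\quad u(x,T)=v(x,T)\qquad\text{for all }x\in\Lambda\cup\{e_j:j\ge1\}.
\]
\end{theorem}

Taking $v=0$, we obtain discrete sets on which no nonzero solution vanishes at both times, and whose counting function exceeds that of $\Lambda$ by an arbitrarily slowly growing amount. By Remark \ref{rem:soliton}, additional points are needed for some $v$.

Since the gain only matches the loss, these theorems do not follow by treating the nonlinearity as a compact perturbation. We use instead a fourth-order quadratic quantity which is conserved by the free flow. When $\lambda$ is real, the linearized flow changes it only by lower-order terms.

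\subsection{Main result for the defocusing NLS for \texorpdfstring{$d\ge1$}{d>=1}}

A favourable sign removes both the size restrictions and the additional points. Let $j_{\mu,n}$ be the $n$-th positive zero of the Bessel function $J_\mu$.

\begin{theorem}\label{thm:spheres}
Let $d\ge1$, $\lambda<0$ and $p\ge1+4/d$. Let $u\in C([0,T];H^1(\R^d)\cap L^2(|x|^2dx))$ solve $i\partial_tu=-\Delta u-\lambda|u|^{p-1}u$. If $(d-2)p\ge d+2$, assume also that $u$ is bounded. Let either
\[
r_n=\sqrt{4T\,j_{(d-2)/4,\,n}},\qquad\text{or}\qquad d\ge4\ \text{ and }\ r_n=\sqrt{4\pi Tn}.
\]
If the traces of $u(0)$ and $u(T)$ vanish on $r_n\mathbb S^{d-1}$ for all $n\ge1$, then $u\equiv0$.
\end{theorem}

In the first case $r_n^2=4\pi T(n+\frac{d-4}8)+O(1/n)$, so the density is again critical. The theorem covers the defocusing cubic equation in every dimension $d\ge2$, for which \cite{KR} requires the radii $c\log(1+n)^\alpha$. Its proof is short and independent of the others.

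\subsection{Consequences for a related linear problem}

\begin{corollary}\label{cor:potential}
Let $V\in C^\infty([0,T];\cS(\R))$ be real-valued. For all $\kappa\in\R$ outside a discrete set, the following holds. For every $y\in Y$, the equation $i\partial_tu=-\partial_x^2u+\kappa Vu$ has exactly one solution $u\in C([0,T];\cH^1)$ with $\bS(u)=y$, and $\|u(0)\|_{\cH^1}\le C\|y\|_Y$.
\end{corollary}

Expanding $y$ in the coordinate basis of $Y$ gives an interpolation formula for $u(0)$ which converges in $\cH^1$.

\subsection{Scope of the main results}

The points $e_j$ in Theorem \ref{thm:sparse} are not explicit, so that theorem does not formally contain the results of \cite{KR,JPR} on specific sequences. We do not decide whether these points are needed when $v=0$, nor whether every large $y\in Y$ is attained.

Section \ref{sec:prelim} collects notation and quoted results. Section \ref{sec:improve} contains the main estimates. The one-dimensional theorems are proved in Section \ref{sec:oned}, and Theorem \ref{thm:spheres} in Section \ref{sec:highd}.

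\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Conventions}
Replacing $u$ by $u(\sqrt{2T}x,2Tt)$, we assume from now on that
\[
T=\tfrac12,\qquad I=[0,\tfrac12],\qquad x_n=\operatorname{sgn}(n)\sqrt{2\pi|n|}.
\]
From here on $\cF f(\xi)=\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. We write $\jb{f,g}=\int f\bar g$, $\jb x=(1+|x|^2)^{1/2}$, $D=-i\partial_x$ and $P=i\partial_t+\partial_x^2$. Let $\cM$ be multiplication by $e^{ix^2/2}$, which equals $(-1)^n$ at $x_n$, and let $\cR f(x)=f(-x)$. Then
\begin{equation}\label{eq:U}
U:=e^{iT\partial_x^2}=e^{-i\pi/4}\cM\cF\cM .
\end{equation}
We use the following part of the work of Radchenko and Viazovska, rescaled to this normalization.

\begin{proposition}[{\cite[Theorem 1, Proposition 1, Sections 7 and 8]{RV}}]\label{prop:RV}
Every pair of finitely supported sequences equals $\big((f(x_n))_{n\ne0},(\widehat f(x_n))_{n\ne0}\big)$ for some $f\in\cS$. The Schwartz functions for which both sequences vanish form a two-dimensional space. It is spanned by an even function which is nonzero at the origin and by the odd function $\sin(x^2/2)/\sinh(\sqrt{\pi/2}\,x)$.
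\end{proposition}

The odd function vanishes only on $\Lambda$. Hence $f(0)$ and $f(x_*)$ are coordinates on this two-dimensional space. In \cite{RV} a derivative at the origin is used in place of $f(x_*)$; the same substitution is made in \cite{LogTerm}.

\subsection{Function spaces}
For an integer $m\ge0$, let $\cH^m$ have the norm $\|f\|_{\cH^m}^2=\sum_{j+l\le m}\|x^j\partial_x^lf\|_2^2$, and let $\cH^{-m}$ be its dual. An equivalent norm on $\cH^m$ is $\|\jb x^mf\|_2+\|\jb x^m\widehat f\|_2$; see \cite[Lemma 4.3]{KR}. The operators $\cF$, $\cM^{\pm1}$ and $e^{it\partial_x^2}$ are bounded on $\cH^m$, and $\bigcap_m\cH^m=\cS$. The embedding $\cH^1\subset L^2$ is compact, and $\|f\|_{\cH^1}^2\lesssim\|f\|_2\|f\|_{\cH^2}$.

For a continuous function $g$, we write $\|g\|_{h^m}$ for the norm of $(g(x_n))_{n\ne0}$. For $n\ne0$, let $I_n$ be the interval from $x_n$ to the next point of $\Lambda$ in the direction of the origin. Then $|I_n|^{-1}\sim|x_n|\sim\jb x$ on $I_n$, and $\|g-g(x_n)\|_{L^2(I_n)}\le|I_n|\|g'\|_{L^2(I_n)}$. Summing over $n$ gives, for $g\in H^1_{\rm loc}$,
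\begin{align}
\|g\|_{h^m}&\lesssim\|\jb x^mg\|_2+\|\jb x^{m-1}g'\|_2,\label{eq:trace}\\
\|\jb x^mg\|_2&\lesssim\|g\|_{h^m}+\|\jb x^{m-1}g'\|_2.\label{eq:poincare}
\end{align}
Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta(0)=1$. For $f\in\cS$, the summands of $g=\sum_{n\ne0}f(x_n)\zeta(|x_n|(x-x_n))$ have disjoint supports, and so
\begin{equation}\label{eq:extension}
g\in\cS,\qquad g(x_n)=f(x_n)\quad(n\ne0),\qquad\|g\|_{\cH^2}\lesssim\|f\|_{h^2}.
\end{equation}

In one lemma we use the Weyl quantization $q^w$ of a symbol $q(z)$, $z=(x,\xi)$. Let $\Theta^m$ be the class of symbols with $|\partial^\gamma q|\le C_\gamma\jb z^m$ for all $\gamma$. We need two standard facts; see \cite[Chapter 4]{Zworski}, \cite[Chapter IV]{Shubin} and \cite[Chapter 11]{Grochenig}.
\begin{enumerate}
\item[(W1)] If $q\in\Theta^{2m}$, $m\in\Z$, then $q^w:\cH^m\to\cH^{-m}$ is bounded. More generally $q^w:\cH^s\to\cH^{s-2m}$ is bounded, with norm controlled by finitely many $C_\gamma$.
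\item[(W2)] Let $W$ be the isometric Gaussian wave packet transform. A tempered distribution $g$ lies in $\cH^m$ if and only if $\jb z^mWg\in L^2(\R^2)$. If $q\in\Theta^{2m}$, $g\in\cH^m$ and $G(z)=\pi^{-1}e^{-|z|^2}$, then $\jb{(q*G)^wg,g}=\int q\,|Wg|^2dz$.
\end{enumerate}

\subsection{Strichartz and smoothing estimates}
All time norms are taken over $I$. A free wave $v=e^{it\partial_x^2}\varphi$ satisfies the Strichartz, local smoothing and maximal function estimates (see \cite{Cazenave,KPV91,KPV93})
\begin{gather*}
\|v\|_{L^4_tL^\infty_x}+\||D|^{1/2}v\|_{L^\infty_xL^2_t}\lesssim\|\varphi\|_2,\\
\|v\|_{L^4_xL^\infty_t}\lesssim\|\varphi\|_{H^{1/4}},\qquad\|v\|_{L^2_xL^\infty_t}\lesssim\|\varphi\|_{H^{s}}\quad(s>\tfrac12).
\end{gather*}
For $s=0,1$, let $\cW^s$ be the Banach space of $u\in C(I;\cH^s)$ for which
\[
\|u\|_{\cW^s}=\|u(0)\|_{\cH^s}+\|Pu\|_{L^1_t\cH^s}<\infty .
\]
It contains $C^\infty(I;\cS)$ as a dense subspace. Its elements satisfy
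\[
u(t)=e^{it\partial_x^2}u(0)-i\,\cG(Pu)(t),\qquad \cG F(t):=\int_0^te^{i(t-\tau)\partial_x^2}F(\tau)\,d\tau,
\]
so Minkowski's inequality transfers the free estimates to them. In particular,
\begin{equation}\label{eq:W0}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_tL^\infty_x}+\||D|^{1/2}u\|_{L^\infty_xL^2_t}\lesssim\|u\|_{\cW^0}.
\end{equation}
Since $P(xu)=xPu+2u_x$, we have $\|u_x\|_{\cW^0}+\|xu\|_{\cW^0}\lesssim\|u\|_{\cW^1}$. Put
\[
[u]=\|u\|_{\cW^0}^{1/8}\|u\|_{\cW^1}^{7/8},\qquad\delta_hu(x)=u(x)-u(x-h).
\]
The quantity $[u]$ controls $\|u(0)\|_{H^{7/8}}+\|Pu\|_{L^1_tH^{7/8}}$, and therefore
\begin{equation}\label{eq:weak}
\begin{gathered}
\|u\|_{L^\infty_{x,t}}+\|u\|_{L^2_xL^\infty_t}+\|u\|_{L^4_xL^\infty_t}+\|\jb x^{1/2}u\|_{L^4_tL^\infty_x}\lesssim[u],\\
\|\delta_hu\|_{L^4_xL^\infty_t}\lesssim\min(1,|h|^{5/8})\,[u].
\end{gathered}
\end{equation}
The weighted bound follows by taking the geometric mean of \eqref{eq:W0} for $u$ and for $xu$.

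\subsection{The operators \texorpdfstring{$\Gamma$}{Gamma} and \texorpdfstring{$A$}{A}}
As in \cite{KR}, let $\Gamma_t=x-2tD=e^{it\partial_x^2}xe^{-it\partial_x^2}$. We also set
\[
A=D^2-x^2,\qquad Q(g)=\|g'\|_2^2-\|xg\|_2^2,\qquad B(g)=\|g''\|_2^2-\|x^2g\|_2^2 .
\]
Note that $\cF A=-A\cF$ and $B(\widehat g)=-B(g)$. For a real weight $\omega$, integration by parts gives
\begin{equation}\label{eq:IMS}
\Re\jb{Ag,\omega^2g}=Q(\omega g)-\|\omega'g\|_2^2 .
\end{equation}
The use of Wirtinger's inequality, combined with convex weights, for Fourier uniqueness is due to \cite{KNS}. We need a form of it which is exact at the critical nodes.

\begin{lemma}\label{lem:wirtinger}
If $g\in\cH^1$ and $g(x_n)=0$ for $n\neq0$, then $Q(g)\ge-C\|\jb x^{-1}g\|_2^2$.
\end{lemma}

\begin{proof}
The function $\psi=|x|^{-1/2}\sin(x^2/2)$ solves $-\psi''-(x^2-\frac3{4x^2})\psi=0$. For $|n|\ge2$ it vanishes at the endpoints of $I_n$ and nowhere inside. It is thus a Dirichlet ground state on $I_n$ with eigenvalue zero, so
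\[
\int_{I_n}\big(|g'|^2-x^2|g|^2\big)\ge-\frac34\int_{I_n}\frac{|g|^2}{x^2}.
\]
On $[x_{-1},x_1]$ we use $x^2\lesssim\jb x^{-2}$.
\end{proof}

\subsection{The NLS and well-posedness}\label{sec:wp}
Let $a,b\in C(I;H^1)$. Multiplication by an $H^1$ function is bounded on $\cH^0$ and on $\cH^1$. Hence the real-linear equation
\begin{equation}\label{eq:linear}
Pw=aw+b\bar w+F
\end{equation}
is uniquely solvable from its initial datum, and Gronwall's lemma gives
\begin{equation}\label{eq:gronwall}
\|w\|_{\cW^s}\le C\big(\|w(0)\|_{\cH^s}+\|F\|_{L^1_t\cH^s}\big),\qquad s=0,1 .
\end{equation}
Here $C$ depends only on a bound for $a,b$ in $C(I;H^1)$. The solution operator depends real-analytically on $(a,b)$. If $a,b\in C^\infty(I;\cS)$, $F=0$ and $w(0)\in\cS$, then $w\in C^\infty(I;\cS)$.

Let $\Omega\subset\cH^1$ be the set of data for which \eqref{eq:nls} has a solution on $I$. By the implicit function theorem and \eqref{eq:gronwall}, $\Omega$ is an open neighbourhood of $0$, and $u_0\mapsto u$ is real-analytic from $\Omega$ to $\cW^1$. If $\lambda\in\R$, and $k=1$ or $\lambda\le0$, then $\Omega=\cH^1$ \cite[Chapter 6]{Cazenave}.

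For $u,v\in\cW^1$ put $u_\theta=\theta u+(1-\theta)v$ and
\begin{equation}\label{eq:ab}
a_{u,v}=-\lambda(k+1)\int_0^1|u_\theta|^{2k}d\theta,\qquad b_{u,v}=-\lambda k\int_0^1|u_\theta|^{2k-2}u_\theta^2\,d\theta .
\end{equation}
These are homogeneous polynomials of degree $2k$ in $u,v,\bar u,\bar v$, and $a_{u,v}$ is real if $\lambda$ is real. If $u$ and $v$ are solutions, then $w=u-v$ solves \eqref{eq:linear} with these coefficients and $F=0$.

\section{Self-improving of decay and regularity at the critical nodes}\label{sec:improve}

\subsection{Decay and regularity from samples}
The first lemma controls $Af$ by the samples, and the second controls $f$ by $Af$ and the samples.

\begin{lemma}\label{lem:B}
For $f\in\cS$ we have $B(f)\ge\frac12\|Af\|_2^2-C\|f\|_2^2-C\|f\|_{h^2}^2$.
\end{lemma}

\begin{proof}
Let $q(f,g)=\Re\jb{Af,x^2g}$. Since $D^2=A+x^2$, we have $B(f)=\|Af\|_2^2+2q(f,f)$. Take $g$ as in \eqref{eq:extension} and $f_0=f-g$. Then
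\[
q(f,f)=q(f_0,f_0)+q(f,g)+q(g,f)-q(g,g).
\]
By \eqref{eq:IMS} with $\omega=x$ and Lemma \ref{lem:wirtinger}, $q(f_0,f_0)\ge-C\|f_0\|_2^2$. Moreover $q(g,f)=q(f,g)+\Re\jb{4xg'+2g,f}$. The last three terms in the display are therefore bounded by
\[
C\big(\|Af\|_2+\|f\|_2+\|g\|_{\cH^2}\big)\|g\|_{\cH^2}.
\]
Young's inequality and \eqref{eq:extension} finish the proof.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $m\ge0$ and $f\in\cH^1$. If the right-hand side below is finite, then $f\in\cH^{m+1}$ and
\[
\|f\|_{\cH^{m+1}}\lesssim_m\|Af\|_{\cH^m}+\|f\|_{\cH^m}+\|f\|_{h^{m+1}}+\|\widehat f\|_{h^{m+1}}.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $N$, and write $\|g\|_*=\|\jb x^mg\|_2$. Define
\[
\alpha=\cM^{-1}(D+x)f,\qquad\beta=\cM(D-x)f .
\]
Then $D\alpha=\cM^{-1}(A-i)f$ and $D\beta=\cM(A+i)f$, so $\|\alpha'\|_{\cH^m}+\|\beta'\|_{\cH^m}\lesssim N$. By \eqref{eq:U}, $\cF\cM=e^{i\pi/4}\cM^{-1}U$ and $\cF\cM^{-1}=e^{-i\pi/4}\cM\cR U^{-1}$. Since $2Df=\cM\alpha+\cM^{-1}\beta$, we obtain
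\begin{equation}\label{eq:alphabeta}
2xf=\cM\alpha-\cM^{-1}\beta,\qquad 2x\widehat f=e^{i\pi/4}\cM^{-1}U\alpha+e^{-i\pi/4}\cM\cR U^{-1}\beta .
\end{equation}
Put $g_1=\alpha-\beta$ and $g_2=iU\alpha+\cR U^{-1}\beta$. As $\cM$ and $\cM^{-1}$ agree on $\Lambda$,
\[
|g_1(x_n)|=2|x_nf(x_n)|,\qquad|g_2(x_n)|=2|x_n\widehat f(x_n)| .
\]
The derivatives of $g_1$ and $g_2$ are $O(N)$ in $\cH^m$. Thus \eqref{eq:poincare} gives $\|g_1\|_*+\|g_2\|_*\lesssim N$.

Next, $U^{\pm1}-1=q_\pm(D)D$ with $q_\pm(\xi)=(e^{\mp i\xi^2/2}-1)/\xi$. Since $|q_\pm^{(j)}|\lesssim_j\jb\xi^j$, the operators $q_\pm(D)$ are bounded on $\cH^m$. Hence $\|U\alpha-\alpha\|_*+\|U^{-1}\beta-\beta\|_*\lesssim N$. Together with the bounds for $g_1$ and $g_2$, this yields $\|(\cR+i)\alpha\|_*\lesssim N$. But $(\cR-i)(\cR+i)=2$. So $\alpha$, and then $\beta$, $U\alpha$ and $U^{-1}\beta$, are all $O(N)$ in the norm $\|\cdot\|_*$. By \eqref{eq:alphabeta}, the same holds for $xf$ and $x\widehat f$.
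\end{proof}

To apply Proposition \ref{prop:RV} in $\cH^1$, we need the following regularity statement.

\begin{lemma}\label{lem:schwartz}
If $f\in\cH^1$ and $f(x_n)=\widehat f(x_n)=0$ for all $n\ne0$, then $f\in\cS$.
\end{lemma}

\begin{proof}
We claim that for every $j\ge0$,
\begin{equation}\label{eq:claim}
f\in\cH^j,\quad Af\in\cH^{j-1}\qquad\Longrightarrow\qquad Af\in\cH^j .
\end{equation}
The hypothesis holds for $j=0$. By Lemma \ref{lem:phase}, the conclusion implies $f\in\cH^{j+1}$. So the lemma follows from \eqref{eq:claim} by induction.

\medskip\noindent\textbf{Step 1: A weighted inequality.}
For $0<\eps\le1$ let $\chi(x)=(1+\eps x^2)^{-1}$, $\rho=x^2\chi$ and $\omega=(x\sqrt\chi)^{j+1}$. All constants below are independent of $\eps$. The function $\omega$ is bounded and Lipschitz, with $|\omega|\le\jb x^{j+1}$ and $|\omega'|\lesssim\jb x^j$. By \eqref{eq:IMS} and Lemma \ref{lem:wirtinger}, both $\Re\jb{Af,\omega^2f}$ and $\Re\jb{A\widehat f,\omega^2\widehat f}$ are at least $-C\|f\|_{\cH^j}^2$. Adding them and using $\cF A=-A\cF$, we get
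\begin{equation}\label{eq:p}
\Re\jb{Af,p^wf}\le C\|f\|_{\cH^j}^2,\qquad p(x,\xi)=\omega(\xi)^2-\omega(x)^2 .
\end{equation}
Let $\sigma=\xi^2-x^2$. Since $\rho(\xi)-\rho(x)=\sigma\chi(x)\chi(\xi)$, we have
\[
p=\sigma c,\qquad c=\chi(x)\chi(\xi)\sum_{l=0}^j\rho(x)^l\rho(\xi)^{j-l}\ge0 .
\]
Now $|\partial^\gamma(\chi(x)\chi(\xi))|\lesssim\eps^{|\gamma|/2}(1+\eps|z|^2)^{-1}\lesssim\jb z^{-\min(|\gamma|,2)}$ and $|\rho^{(l)}(x)|\lesssim\jb x^{2-\min(l,2)}$. By the Leibniz rule,
\begin{equation}\label{eq:c}
|\partial^\gamma c|\le C_\gamma\jb z^{2j-\min(|\gamma|,2)} .
\end{equation}
For each fixed $\eps$ we also have $c\in\Theta^{-2}$ and $p\in\Theta^0$. So the pairings below make sense for $f\in\cH^1$.

\medskip\noindent\textbf{Step 2: Positivity.}
Put $\Box=\partial_x^2-\partial_\xi^2$, $H=\sigma-\frac14\Box$ and $Z=\xi\partial_x+x\partial_\xi$. The operators $H$ and $Z$ commute. As $\sigma$ is quadratic, the Weyl symbols of $Aq^w$ and $q^wA$ are exactly $(H-iZ)q$ and $(H+iZ)q$. Hence
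\[
Ac^wA=\tfrac12(Ap^w+p^wA)+r^w,\qquad r=Z^2c-\tfrac14H\Box c .
\]
By \eqref{eq:c}, $r$ is bounded in $\Theta^{2j}$. Thus \eqref{eq:p} and (W1) give $\jb{c^wAf,Af}\le C\|f\|_{\cH^j}^2$.

Since $G$ is even, Taylor's formula and \eqref{eq:c} show that $c*G-c$ is bounded in $\Theta^{2j-2}$. By (W1) and (W2),
\[
\int c\,|W(Af)|^2dz\le C\|f\|_{\cH^j}^2+C\|Af\|_{\cH^{j-1}}^2 .
\]
As $\eps\to0$, $c$ tends to $\sum_lx^{2l}\xi^{2(j-l)}\gtrsim|z|^{2j}$. Fatou's lemma and (W2) prove \eqref{eq:claim}.
\end{proof}

\subsection{Interpolation for the free flow}
Let $\bS_0\varphi=\bS(e^{it\partial_x^2}\varphi)$, and define
\[
X=\{\varphi\in\cH^1:\bS_0\varphi\in Y\},\qquad\|\varphi\|_X=\|\bS_0\varphi\|_Y .
\]
By \eqref{eq:trace} we have
\begin{equation}\label{eq:SH2}
\|\bS(u)\|_Y\lesssim\|u\|_{C(I;\cH^2)},
\end{equation}
and in particular $\cH^2\subset X$.

\begin{proposition}\label{prop:free}
The map $\bS_0:X\to Y$ is bijective, and its inverse $\cI$ is bounded from $Y$ to $\cH^1$. Thus $X$ is a separable Hilbert space which embeds continuously in $\cH^1$ and compactly in $L^2$. Moreover, $\cS$ is dense in $X$.
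\end{proposition}

\begin{proof}
Let $f=\cM\varphi$. By \eqref{eq:U}, the entries of $\bS_0\varphi$ are $f(x_n)$, $\widehat f(x_n)$, $f(0)$ and $f(x_*)$, up to unimodular factors. By Lemma \ref{lem:schwartz} and Proposition \ref{prop:RV}, $\bS_0$ is injective on $\cH^1$, and $\bS_0(\cS)$ contains all finitely supported elements of $Y$.

Let $\varphi\in\cS$. Adding Lemma \ref{lem:B} for $f$ and for $\widehat f$ gives $\|Af\|_2\lesssim\|\bS_0\varphi\|_Y+\|\varphi\|_2$. Lemma \ref{lem:phase} with $m=0$ then gives
\[
\|\varphi\|_{\cH^1}\lesssim\|\bS_0\varphi\|_Y+\|\varphi\|_2 .
\]
The last term can be removed. Otherwise there are $\varphi_j\in\cS$ with $\|\varphi_j\|_{\cH^1}=1$ and $\bS_0\varphi_j\to0$. Every weak limit point has zero samples, so it is zero. Then $\varphi_j\to0$ in $L^2$, contradicting the last inequality.

Hence $\bS_0^{-1}$ extends from the dense subspace $\bS_0(\cS)$ to a bounded map $\cI:Y\to\cH^1$. Each sample is continuous on $\cH^1$, so $\bS_0\cI y=y$ for all $y\in Y$. The remaining assertions follow.
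\end{proof}

\subsection{Gain of a derivative and a weight}
Smoothing of the Duhamel term is a well-known phenomenon; see \cite{BPSS,EGT} for gains of almost one derivative on the line. We need a full derivative, together with a weight, and obtain them by the method of \cite{KPV93}.

\begin{lemma}\label{lem:smoothing}
Let $m\ge3$ and $u_1,\dots,u_m\in\cW^1$. Let $F$ be their product, with any of the factors conjugated. Then
\[
\|F\|_{L^\infty_t\cH^1}+\|\cG F\|_{C(I;\cH^2)}\lesssim_m\sum_{j=1}^m\|u_j\|_{\cW^1}\prod_{l\ne j}[u_l].
\]
\end{lemma}

\begin{proof}
By density we may take $u_j\in C^\infty(I;\cS)$. The bound for $F$ follows from the Leibniz rule and \eqref{eq:weak}. It also controls $\cG F$ in $C(I;L^2)$.

Fix $\tau\in I$ and let $\Phi=\int_0^\tau e^{-it\partial_x^2}F\,dt$. For $\psi\in\cS$ and $v=e^{it\partial_x^2}\psi$,
\[
\jb{D^2\Phi,\psi}=\int_0^\tau\jb{DF,Dv}\,dt,\qquad\jb{x^2\Phi,\psi}=\int_0^\tau\jb{\Gamma_tF,\Gamma_tv}\,dt .
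\]
Both $DF$ and $\Gamma_tF$ are sums of terms $aw$, multiplied by bounded functions of $t$. Here $w$ is $\partial_xu_j$, $xu_j$ or the conjugate of one of these, and $a$ is the product of the other $m-1\ge2$ factors. With $N=\prod_{l\ne j}[u_l]$, it is enough to show that
\begin{equation}\label{eq:goal}
\int_I\big(|\jb{aw,xv}|+|\jb{aw,Dv}|\big)\,dt\lesssim N\|u_j\|_{\cW^1}\|\psi\|_2 .
\end{equation}
H\"older's inequality and \eqref{eq:weak} give
\[
\|xa\|_{L^1_tL^\infty_x}+\|a\|_{L^1_xL^\infty_t}\lesssim N,\qquad\|\delta_ha\|_{L^2_xL^\infty_t}\lesssim\min(1,|h|^{5/8})N .
\]
The bound for $xa$ settles the first term in \eqref{eq:goal}. For the second, the formula $|D|^{1/2}g=c_0\int\delta_hg\,|h|^{-3/2}dh$ gives
\[
|D|^{1/2}(aw)=a\,|D|^{1/2}w+c_0\int(\delta_ha)\,w(\cdot-h)\,\frac{dh}{|h|^{3/2}} .
\]
By \eqref{eq:W0},
\begin{align*}
\||D|^{1/2}(aw)\|_{L^1_xL^2_t}&\lesssim\|a\|_{L^1_xL^\infty_t}\||D|^{1/2}w\|_{L^\infty_xL^2_t}+\|w\|_{L^2_{x,t}}\int\|\delta_ha\|_{L^2_xL^\infty_t}\frac{dh}{|h|^{3/2}}\\
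&\lesssim N\|u_j\|_{\cW^1}.
\end{align*}
We pair this with $|D|^{1/2}\operatorname{sgn}(D)v$, whose norm in $L^\infty_xL^2_t$ is $O(\|\psi\|_2)$, and obtain \eqref{eq:goal}.
\end{proof}

Let $u,v\in\cW^1$ and $\varphi\in\cH^1$. Let $w$ solve $Pw=a_{u,v}w+b_{u,v}\bar w$ with $w(0)=\varphi$. We define real-linear operators by
\[
L_{u,v}\varphi=\bS(w)=\bS_0\varphi+K_{u,v}\varphi,\qquad K_{u,v}\varphi=-i\,\bS\big(\cG(a_{u,v}w+b_{u,v}\bar w)\big).
\]
If $\|u\|_{\cW^1},\|v\|_{\cW^1}\le M$, then Lemma \ref{lem:smoothing}, \eqref{eq:gronwall} and \eqref{eq:SH2} give
\begin{equation}\label{eq:K}
\|K_{u,v}\varphi\|_Y\le C_MM^{2k}\|\varphi\|_{\cH^1},
\end{equation}
with $C_M$ nondecreasing in $M$. For the same reasons, $K_{u,v}:\cH^1\to Y$ depends real-analytically on $(u,v)\in\cW^1\times\cW^1$. In particular $L_{u,v}:X\to Y$ is bounded, and
\begin{equation}\label{eq:inX}
\varphi\in\cH^1,\quad L_{u,v}\varphi\in Y\qquad\Longrightarrow\qquad\varphi\in X .
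\end{equation}

\subsection{Almost conservation for the linearized flow}
The next lemma is the key to large solutions. It is essential that the constant $C_0$ does not depend on the coefficients.

\begin{lemma}\label{lem:smooth}
There is $C_0>0$ with the following property. Let $a,b\in C^\infty(I;\cS)$, with $a$ real-valued. Then there is $C_{a,b}$ such that every solution of $Pw=aw+b\bar w$ with $w(0)=\varphi\in X$ satisfies
\[
\|\varphi\|_{\cH^1}\le C_0\|\bS(w)\|_Y+C_{a,b}\|\varphi\|_2 .
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $a$ and $b$, whereas $C_0$ does not. Write $aw=\jb x^{-2}\cdot(\jb x^2a)\cdot w$, and similarly for $b\bar w$. As $\jb x^{-2}\in\cW^1$, Lemma \ref{lem:smoothing} and \eqref{eq:gronwall} give
\begin{equation}\label{eq:wsmooth}
\|w-e^{it\partial_x^2}\varphi\|_{C(I;\cH^2)}\le C\|\varphi\|_{\cH^1}.
\end{equation}
So both sides of the claimed inequality are continuous on $X$, and we may take $\varphi\in\cS$. Put
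\[
f(t)=\cM e^{-it\partial_x^2}w(t),\qquad N=\|\varphi\|_{\cH^1}+\|Af(0)\|_2 .
\]
By \eqref{eq:U}, \eqref{eq:gronwall} and \eqref{eq:wsmooth},
\begin{equation}\label{eq:fbounds}
\begin{gathered}
\|f(0)\|_{h^2}^2+\|\widehat{f(T)}\|_{h^2}^2\le\|\bS(w)\|_Y^2,\\
\|f(t)-f(0)\|_{\cH^2}\le CN,\qquad\|f(t)\|_2\le C\|\varphi\|_2 .
\end{gathered}
\end{equation}
The operators $x$ and $D$ acting on $f(t)$ correspond to $\Gamma_t$ and $\Gamma_{t-T}$ acting on $w(t)$. Hence $\|Af(t)\|_2=\|A_tw\|_2$ and $B(f(t))=\jb{B_tw,w}$, where
\[
A_t=\Gamma_{t-T}^2-\Gamma_t^2=(1-4t)D^2+xD+Dx,\qquad B_t=\Gamma_{t-T}^4-\Gamma_t^4=\gamma(t)D^4+\widetilde B_t .
\]
Here $\widetilde B_t$ is a symmetric differential operator of order three with polynomial coefficients. The leading coefficient $\gamma(t)=(1-2t)^4-(2t)^4$ satisfies $|\gamma(t)|\le|1-4t|$.

\medskip\noindent\textbf{Step 1: Local norms are of lower order.}
By \eqref{eq:fbounds}, $\|A_tw\|_2+\|w\|_{\cH^1}\le CN$. Therefore
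\begin{equation}\label{eq:elliptic}
|1-4t|\,\|\jb x^{-1}w_{xx}\|_2\le CN .
\end{equation}
Let $\ell(t)=\|\jb x^{-1}w_x\|_2+\|w\|_2$. Integration by parts gives
\[
\ell^2\le C\|w\|_2\big(\|\jb x^{-1}w_{xx}\|_2+\|w\|_2\big)\le C|1-4t|^{-1}N\|\varphi\|_2 .
\]
Taking the geometric mean with the bound $\ell^2\le CN^2$, we find
\begin{equation}\label{eq:ell}
\mathcal E:=\int_I\ell^2dt+\ell(0)^2+\ell(T)^2\le CN^{3/2}\|\varphi\|_2^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: $B$ is almost conserved.}
Since $i\partial_tf=\cM e^{-it\partial_x^2}Pw$, we have
\[
|B(f(T))-B(f(0))|\le2\int_I|\Im\jb{B_tw,aw}|\,dt+2\Big|\int_I\jb{B_tw,b\bar w}\,dt\Big| .
\]
As $a$ is real, $\Im\jb{D^4w,aw}=\Im\jb{w_{xx},2a_xw_x+a_{xx}w}$. By \eqref{eq:elliptic}, $\gamma(t)$ times this quantity is $O(N\ell)$. Likewise $2|\Im\jb{\widetilde B_tw,aw}|=|\jb{[a,\widetilde B_t]w,w}|$. The commutator has order two and Schwartz coefficients, so this term is $O(\ell^2)$. The first integral is thus at most $C(N\mathcal E^{1/2}+\mathcal E)$.

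The second integral has no such cancellation, but it oscillates in time. Integrating by parts in $x$, and using $2\,\partial_x^jw\,\partial_x^{j+1}w=\partial_x(\partial_x^jw)^2$, we can write
\[
\jb{B_tw,b\bar w}=\int\bar b\,w\,B_tw\,dx=\int\big(q_2w_{xx}^2+q_1w_x^2+q_0w^2\big)\,dx
\]
with $q_0,q_1,q_2\in C^\infty(I;\cS)$ depending only on $b$. The last two terms are $O(\ell^2)$. For the first one, the equation $w_t=iw_{xx}-i(aw+b\bar w)$ gives
\[
\frac d{dt}\int q_2w_x^2\,dx=2i\int q_2w_xw_{xxx}\,dx+O(\ell^2)=-2i\int q_2w_{xx}^2\,dx+O(\ell^2).
\]
Integrating over $I$ shows that the second integral is $O(\mathcal E)$. By \eqref{eq:ell},
\begin{equation}\label{eq:almost}
|B(f(T))-B(f(0))|\le CN^{7/4}\|\varphi\|_2^{1/4}.
\end{equation}

\medskip\noindent\textbf{Step 3: Conclusion.}
Add Lemma \ref{lem:B} for $f(0)$ and for $\widehat{f(T)}$. The left-hand sides sum to $B(f(0))-B(f(T))$. So \eqref{eq:fbounds} and \eqref{eq:almost} give
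\[
\|Af(0)\|_2\le C_0\|\bS(w)\|_Y+CN^{7/8}\|\varphi\|_2^{1/8}.
\]
By \eqref{eq:trace}, \eqref{eq:fbounds} and interpolation,
\[
\|\widehat{f(0)}\|_{h^1}\le\|\widehat{f(T)}\|_{h^1}+C\|f(T)-f(0)\|_{\cH^1}\le\|\bS(w)\|_Y+CN^{1/2}\|\varphi\|_2^{1/2}.
\]
Lemma \ref{lem:phase} with $m=0$, applied to $f(0)$, now yields $N\le C_0\|\bS(w)\|_Y+CN^{7/8}\|\varphi\|_2^{1/8}$. We conclude by Young's inequality.
\end{proof}

\begin{proposition}\label{prop:fredholm}
Let $\lambda\in\R$. Let $\mathcal B$ be bounded in $\cW^1$ and totally bounded in $\cW^0$. Then
\begin{equation}\label{eq:semi}
\|\varphi\|_X\le C_{\mathcal B}\big(\|L_{u,v}\varphi\|_Y+\|\varphi\|_2\big)\qquad\text{for all }u,v\in\mathcal B,\ \varphi\in X.
\end{equation}
Moreover, $L_{u,v}:X\to Y$ is Fredholm of index zero for all $u,v\in\cW^1$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be bounded by $M-1$ in $\cW^1$, and let $0<\delta<1$. There is a finite set $\mathcal B_\delta\subset C^\infty(I;\cS)$, bounded by $M$ in $\cW^1$, such that each $u\in\mathcal B$ is within $\delta$ of some $u^*\in\mathcal B_\delta$ in $\cW^0$. Below, $C_M$ is independent of $\delta$.

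Let $a,b$ be the coefficients \eqref{eq:ab} of $(u,v)$, and $a^*,b^*$ those of $(u^*,v^*)$. Let $w$ and $w^*$ be the corresponding solutions with datum $\varphi$. Their difference $g=w-w^*$ satisfies
\[
Pg=a^*g+b^*\bar g+F,\qquad g(0)=0,\qquad F=(a-a^*)w+(b-b^*)\bar w .
\]
The function $F$ is a linear combination of products of $2k+1$ factors. Up to conjugation, one factor is $w$, one is $u-u^*$ or $v-v^*$, and the others are among $u,v,u^*,v^*$. By the choice of $u^*,v^*$ and by \eqref{eq:gronwall},
\[
[u-u^*]+[v-v^*]\le C_M\delta^{1/8},\qquad[w]\le C_M\|\varphi\|_2^{1/8}\|\varphi\|_{\cH^1}^{7/8}.
\]
Each term on the right-hand side of Lemma \ref{lem:smoothing} contains either $[w]$, or else $\|w\|_{\cW^1}$ together with $[u-u^*]$ or $[v-v^*]$. Hence
\[
\|F\|_{L^\infty_t\cH^1}+\|\cG F\|_{C(I;\cH^2)}\le C_M\eta,\qquad\eta:=\delta^{1/8}\|\varphi\|_{\cH^1}+\|\varphi\|_2^{1/8}\|\varphi\|_{\cH^1}^{7/8}.
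\]
By \eqref{eq:gronwall}, $\|g\|_{\cW^1}\le C_M\eta$. Applying Lemma \ref{lem:smoothing} to $a^*g+b^*\bar g$ then gives $\|g\|_{C(I;\cH^2)}\le C_M\eta$. Lemma \ref{lem:smooth} for $w^*$ and \eqref{eq:SH2} now show that
\[
\|\varphi\|_{\cH^1}\le C_0\|L_{u,v}\varphi\|_Y+C_0C_M\eta+C(\mathcal B_\delta)\|\varphi\|_2 .
\]
Choose $\delta$ so that $C_0C_M\delta^{1/8}\le\frac14$, and apply Young's inequality to the second term of $\eta$. This bounds $\|\varphi\|_{\cH^1}$ by the right-hand side of \eqref{eq:semi}. Since $\|\varphi\|_X\le\|L_{u,v}\varphi\|_Y+\|K_{u,v}\varphi\|_Y$, the estimate \eqref{eq:semi} follows from \eqref{eq:K}.

Finally, let $u,v\in\cW^1$ and $0\le s\le1$. Apply \eqref{eq:semi} with $\mathcal B=\{su,sv\}$. As $X$ embeds compactly in $L^2$, the operator $L_{su,sv}$ has closed range and finite-dimensional kernel. The index is constant along a norm-continuous path of semi-Fredholm operators, and $L_{0,0}=\bS_0$ is invertible. So $L_{u,v}$ has index zero.
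\end{proof}

\section{Proof of the one-dimensional results}\label{sec:oned}

For $u_0\in\Omega$, Duhamel's formula gives
\[
\bS(u)=\bS_0u_0+\cK(u_0),\qquad\cK(u_0):=i\lambda\,\bS\big(\cG(|u|^{2k}u)\big).
\]
By Lemma \ref{lem:smoothing}, $\cK:\Omega\to Y$ is real-analytic. For $u_0,v_0\in\Omega$ we have
\begin{equation}\label{eq:difference}
\cK(u_0)-\cK(v_0)=K_{u,v}(u_0-v_0),\qquad\bS(u)-\bS(v)=L_{u,v}(u_0-v_0).
\end{equation}
Consequently, for fixed $v_0\in\Omega$, the map
\begin{equation}\label{eq:Psi}
\Psi_v:\Omega\cap(v_0+X)\to Y,\qquad\Psi_v(u_0)=\bS(u)-\bS(v),
\end{equation}
is real-analytic on an open subset of the affine Hilbert space $v_0+X$. Its derivative at $u_0$ is $L_{u,u}$.

\subsection{Proof of the interpolation results}

\begin{proof}[Proof of Theorem \ref{thm:small}]
For small $\eps$, the closed ball $\mathcal U$ of radius $\eps$ in $\cH^1$ lies in $\Omega$, and $\|u\|_{\cW^1}\lesssim\eps$ for $u_0\in\mathcal U$. By Proposition \ref{prop:free}, \eqref{eq:K} and \eqref{eq:difference}, we may fix $\eps$ so that $\cI\cK:\mathcal U\to\cH^1$ has Lipschitz constant at most $\frac12$.

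For (i), we may assume that $\bS(u)-\bS(v)\in Y$. Then $u_0-v_0\in X$ by \eqref{eq:inX}, and
\[
u_0-v_0=\cI\big(\bS(u)-\bS(v)\big)-\big(\cI\cK(u_0)-\cI\cK(v_0)\big).
\]
So $\|u_0-v_0\|_{\cH^1}\le2\|\cI\|\,\|\bS(u)-\bS(v)\|_Y$, and \eqref{eq:gronwall} gives \eqref{eq:stability}.

For (ii), let $\eps'=\eps/(2\|\cI\|)$ and $\|y\|_Y<\eps'$. The equation $\bS(u)=y$ is equivalent to $u_0=\cI(y-\cK(u_0))$. As $\cK(0)=0$, the right-hand side is a contraction of $\mathcal U$ into its interior. Its unique fixed point is the limit of
\begin{equation}\label{eq:iteration}
\varphi_0=0,\qquad\varphi_{j+1}=\cI\big(y-\cK(\varphi_j)\big).
\end{equation}
Analytic dependence on $y$ follows from the implicit function theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
(i) Let $\mathcal B$ be the set of solutions bounded by $M$ in $C(I;\cH^1)$. By the equation, it is bounded in $\cW^1$. Its initial data form a precompact subset of $L^2$, so by \eqref{eq:gronwall} it is totally bounded in $\cW^0$. Let $u,v\in\mathcal B$ with $\bS(u)-\bS(v)\in Y$. Then $\varphi=u_0-v_0\in X$, and Proposition \ref{prop:fredholm} gives
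\[
\|\varphi\|_{\cH^1}\le C\big(\|\bS(u)-\bS(v)\|_Y+\|\varphi\|_2\big).
\]
For $R\in\N$ let $\Xi=\{j/R:j\in\Z,\ |j|\le R^2\}$. The fundamental theorem of calculus on $[-R,R]$, and the weight $|x|$ outside this interval, give
\[
\|\varphi\|_2\le\frac2R\|\varphi\|_{\cH^1}+\sum_{x\in\Xi}|\varphi(x)| .
\]
Taking $R\ge4C$ and using \eqref{eq:gronwall} proves (i).

(ii) Let $\mathcal O$ be the set of $w_0\in\cH^1$ for which $L_{w,w}:X\to Y$ is invertible. It is open and contains $0$. Along any real line through the origin, $L_{w,w}$ is a real-analytic family of Fredholm operators of index zero. Locally, such a family fails to be invertible exactly at the zeros of an analytic determinant. As it is invertible at the origin, it is invertible outside a discrete subset of the line. In particular $\mathcal O$ is dense.

Let $w_0\in\mathcal O$. For $u_0,v_0$ in a small $\cH^1$-neighbourhood $\mathcal U$ of $w_0$, the operator $L_{u,v}$ is close in norm to $L_{w,w}$, so it has a uniformly bounded inverse. Then \eqref{eq:stability} follows from \eqref{eq:difference}, \eqref{eq:inX} and \eqref{eq:gronwall}. By the inverse function theorem for $\Psi_w$, every $y$ close to $\bS(w)$ is attained from $\mathcal U$.
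\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:potential}]
Let $L^\kappa\varphi$ be the samples of the solution with datum $\varphi$. As in \eqref{eq:wsmooth}, $L^\kappa-\bS_0$ is bounded from $\cH^1$ to $Y$, and it is analytic in $\kappa$. Thus $L^\kappa\varphi\in Y$ forces $\varphi\in X$. Lemma \ref{lem:smooth}, with $a=\kappa V$ and $b=0$, gives $\|\varphi\|_X\le C(\|L^\kappa\varphi\|_Y+\|\varphi\|_2)$. As before, $L^\kappa:X\to Y$ is then Fredholm of index zero for all real $\kappa$, and invertible outside a discrete set.
\end{proof}

\subsection{Proof of the rigidity result for solutions of any size}

We use a weak form of the theorem of Escauriaza, Kenig, Ponce and Vega.

\begin{lemma}[{\cite[Theorem 1]{EKPV}}]\label{lem:EKPV}
Let $w\in C(I;L^2)$ solve $Pw=Vw$, where $V$ is bounded and complex-valued, and $\|V\|_{L^1_tL^\infty(|x|>R)}\to0$ as $R\to\infty$. If $w(0)$ and $w(T)$ have compact support, then $w\equiv0$.
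\end{lemma}

It applies to the difference $w=u-v$ of two solutions. Indeed, one can take $|V|\lesssim|u|^{2k}+|v|^{2k}$, and $|g(x)|^2\lesssim\jb x^{-1}\|g\|_{\cH^1}^2$ for $g\in\cH^1$.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $\mathcal Z$ be the set of $u_0\in\Omega$ such that $u=v$ on $\Lambda\times\{0,T\}$. By \eqref{eq:inX}, $\mathcal Z\subset v_0+X$. By a \emph{piece} we mean a connected, finite-dimensional, real-analytic submanifold of $\Omega\cap(v_0+X)$.

\medskip\noindent\textbf{Step 1: $\mathcal Z$ is covered by countably many pieces.}
The set $\mathcal Z$ is the zero set of the map \eqref{eq:Psi} with its last entry removed. By Proposition \ref{prop:fredholm}, this map has a Fredholm derivative at every point. Given a point of $\mathcal Z$, compose the map with the orthogonal projection onto the range of its derivative there. By the analytic implicit function theorem, the zero set of the composition is a piece near that point, and it contains $\mathcal Z$ locally. Since $X$ is separable, countably many such pieces cover $\mathcal Z$. We call them the pieces of generation $0$.

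\medskip\noindent\textbf{Step 2: One distant point lowers the dimension.}
Let $\Pi\neq\{v_0\}$ be a piece, and let $R>0$. Apply Lemma \ref{lem:EKPV} to $u-v$ for some $u_0\in\Pi\setminus\{v_0\}$. We find $e\in\R$ with $|e|\ge R$ such that the real-analytic function
\[
g(u_0)=|(u-v)(e,0)|^2+|(u-v)(e,T)|^2
\]
does not vanish identically on $\Pi$. If $\dim\Pi=0$, then $g$ has no zero on $\Pi$. Otherwise, as $\Pi$ is connected, each zero has finite order. In a chart, it therefore lies in a hypersurface $\{\partial^\gamma g=0,\ \nabla\partial^\gamma g\ne0\}$ for some multi-index $\gamma$. So the zeros of $g$ in $\Pi$ are covered by countably many pieces of dimension $\dim\Pi-1$. We call them the children of $\Pi$.

\medskip\noindent\textbf{Step 3: Choice of the sequence.}
Split the positive integers into disjoint infinite sets $N_0,N_1,\dots$. Given the countably many pieces of generation $l$, assign distinct indices $j\in N_l$ to those different from $\{v_0\}$. For each of them, choose $e_j$ by Step 2 with $R=R_j$. Their children form generation $l+1$. For indices which are never used, put $e_j=R_j$.

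Suppose that $u_0\in\mathcal Z\setminus\{v_0\}$, and that $u=v$ at every $e_j$ at both times. Whenever $u_0$ lies in one of our pieces, that piece differs from $\{v_0\}$, and $u_0$ lies in one of its children. Starting from generation $0$, we obtain an infinite sequence of pieces of strictly decreasing dimension. This is impossible.
\end{proof}

\section{Proof of the higher-dimensional result}\label{sec:highd}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
We again take $T=\frac12$. Let $\mu_0=(d-2)/4$. The radii satisfy $r_n^2/2=j_{\mu,n}$, where either $\mu=\mu_0$, or $\mu=\frac12\le\mu_0$.

\medskip\noindent\textbf{Step 1: A Wirtinger inequality without error term.}
We claim that
\begin{equation}\label{eq:exact}
\|\nabla g\|_2\ge\|xg\|_2
\end{equation}
for every $g\in H^1(\R^d)\cap L^2(|x|^2dx)$ with zero trace on all the spheres. Let $r=|x|$ and $\psi_\mu=r^{1-d/2}J_\mu(r^2/2)$. Bessel's equation gives
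\[
-\Delta\psi_\mu-r^2\psi_\mu=\frac{4(\mu_0^2-\mu^2)}{r^2}\,\psi_\mu .
\]
On the annulus $r_n<r<r_{n+1}$, the function $\psi_\mu$ has constant sign and zero boundary values. As in Lemma \ref{lem:wirtinger}, the integral of $|\nabla g|^2-r^2|g|^2$ over the annulus is therefore at least that of $4(\mu_0^2-\mu^2)|g|^2/r^2$, which is nonnegative.

On the ball $r^2/2<j_{\mu_0,1}$, the function $\psi_{\mu_0}$ is smooth and positive, and it vanishes on the boundary. So $-\Delta-r^2$ is nonnegative there with Dirichlet conditions. This ball contains $\{r<r_1\}$, because $j_{\mu,1}$ increases with $\mu$. Extending $g|_{\{r<r_1\}}$ by zero handles the central ball, and \eqref{eq:exact} follows by summation.

\medskip\noindent\textbf{Step 2: The pseudoconformal law.}
Let $E(t)=\|u(t)\|_{p+1}^{p+1}$. The identity of Ginibre and Velo \cite{GV} (see \cite[Theorem 7.2.1]{Cazenave}) reads
\[
\|(x+2iT\nabla)u(T)\|_2^2+\frac{8|\lambda|T^2}{p+1}E(T)=\|xu(0)\|_2^2-4|\lambda|\,\frac{d(p-1)-4}{p+1}\int_0^TtE(t)\,dt .
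\]
For bounded $u$ it holds for every $p$, since the nonlinearity can be made globally Lipschitz without changing it on the range of $u$. The last term, with its sign, is nonpositive because $p\ge1+4/d$.

The function $g=e^{-i|x|^2/2}u(T)$ vanishes on the spheres, and $\|\nabla g\|_2=\|(x+i\nabla)u(T)\|_2$. By \eqref{eq:exact},
\[
\|xu(T)\|_2^2+\frac{2|\lambda|}{p+1}E(T)\le\|xu(0)\|_2^2 .
\]
The same argument applied to the solution $\overline{u(T-t)}$ gives this inequality with $0$ and $T$ exchanged. Adding the two yields $E(0)+E(T)\le0$. Hence $u(0)=0$, and $u\equiv0$ by conservation of mass.
\end{proof}

\end{document}
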